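# A short proof of the Labastida–Pérez relation for torus knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** The invariants of a torus knot in the fundamental representations of $SU(2l+1)$, $SO(2l+2)$ and $Sp(2l)$ are written as traces on a space of functions of dimension $2l+1$ and on its even and odd subspaces. The Labastida–Pérez relation between the Kauffman and HOMFLY polynomials then follows from the additivity of the trace, without computing either polynomial.

## 1. Introduction

Both two-variable knot polynomials are known in closed form for torus knots. The HOMFLY polynomial was obtained by Jones [1] and the Kauffman polynomial by Yokota [2]. Formulas for general representations come from the knot operators of Chern–Simons theory [3] and from quantum groups [4], and they have been worked out for the orthogonal groups in [5, 6, 7].

Let $P_{n,m}(a,z)$ be the HOMFLY polynomial of the torus knot $\{n,m\}$, with $n$ and $m$ coprime, and let $Y_{n,m}(a,z)$ be its Kauffman polynomial in the Dubrovnik version. The main result of Labastida and Pérez [5] is

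$$
P_{n,m}(a,z)=\frac12\big(Y_{n,m}(a,z)+Y_{n,m}(a,-z)\big)+\frac{z}{2(a-a^{-1})}\big(Y_{n,m}(a,z)-Y_{n,m}(a,-z)\big).
\tag{1.1}
$$

Their proof starts from the knot operator for $SO(N)$ and reflects each weight it produces into the fundamental chamber, separately for odd and even $N$. It then evaluates the surviving quantum dimensions as products over positive roots, and compares the resulting formula, and its image under $z\to-z$, with that of Jones. The recent treatment by Petrou and Hikami [8], which also covers some non-torus knots, likewise uses character expansions and explicit quantum dimensions.

We give a proof that needs none of these computations. With $\delta=(a-a^{-1})/z$, formula (1.1) reads

$$
2\delta\,P_{n,m}(a,z)=(\delta+1)\,Y_{n,m}(a,z)+(\delta-1)\,Y_{n,m}(a,-z).
\tag{1.2}
$$

At $a=q^{2l+1}$, $z=q-q^{-1}$, the three terms are given by the invariants for $SU(2l+1)$, $SO(2l+2)$ and $Sp(2l)$. The Weyl vectors of these groups are

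$$
\rho=(l,l-1,\dots,-l),\qquad \rho=(l,\dots,1,0),\qquad \rho=(l,\dots,1),
\tag{1.3}
$$

respectively. Their entries label bases of all functions, of the even functions and of the odd functions on the set $\{-l,\dots,l\}$. We show that, up to a common factor, the three terms of (1.2) are the traces of a single operator on these three spaces.

Several ingredients are due to others. Proposition 2.1 is a case of the Rosso–Jones formula [4], in the form given by knot operators [3, 5]. We include its proof, whose idea goes back to [1, 4]. The symplectic meaning of $Y(a,-z)$ was pointed out in [5]. Splitting a determinant into even and odd blocks is a classical device. It underlies the factorizations of characters in [9], and García-García and Tierz [10] use it to factor matrix integrals over $U(2l+1)$, including the Chern–Simons partition function, into integrals over $SO(2l+2)$ and $Sp(2l)$. To our knowledge, it has not been observed before that this splitting proves (1.1). We take as known only Weyl's formula and standard properties of quantum invariants, none of which is specific to torus knots.

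Sect. 2 states those properties and derives the torus knot formula. Sect. 3 rewrites it as a trace. Sect. 4 proves (1.1) and recovers, as a byproduct, the closed formulas of Jones and Yokota. Sect. 5 contains some closing remarks. Conventions are collected in an appendix.

## 2. Quantum invariants of torus knots

Fix $l\ge3$, and let $G$ be one of $SU(2l+1)$, $SO(2l+2)$, $Sp(2l)$. Let $V$ be its fundamental (vector) representation and $\Lambda$ the highest weight of $V$. In orthonormal coordinates $e_i$, the weights $\mu$ of $V$ are the $\pm e_i$ for $SO$ and $Sp$. For $SU$ they are the projections of the $e_i$ orthogonal to $(1,\dots,1)$. In all three cases

$$
\mu^2=\Lambda^2,\qquad \Lambda\cdot\rho=l.
\tag{2.1}
$$

Let $q=e^h$, with $h$ a formal variable, and let $W$ be the Weyl group, with signature $\epsilon$. Put

$$
C(\lambda)=(\rho+\lambda)^2-\rho^2,\qquad \Delta(p)=\sum_{w\in W}\epsilon(w)\,q^{2w(p)\cdot\rho}.
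$$

By Weyl's formula, $\Delta(\rho)\neq0$, and the irreducible representation $V_\lambda$ has quantum dimension $\Delta(\rho+\lambda)/\Delta(\rho)$.

We use the following facts about the quantum group of $G$ over $\mathbb C[[h]]$ [11, 12].

**(a)** There is a decomposition $V^{\otimes n}=\bigoplus_\lambda V_\lambda\otimes M_\lambda$, with each $M_\lambda$ free of finite rank over $\mathbb C[[h]]$. The $R$-matrix makes the braid group $B_n$ act on each $M_\lambda$. At $h=0$ this is the classical decomposition, with braids acting by permuting the factors.

**(b)** The full twist $(\sigma_1\cdots\sigma_{n-1})^n$ acts on $M_\lambda$ as the scalar $q^{C(\lambda)-nC(\Lambda)}$.

**(c)** If a knot $K$ is the closure of a braid $b\in B_n$ with exponent sum $e(b)$, its quantum invariant is

$$
J_G(K)=q^{-e(b)C(\Lambda)}\sum_\lambda \operatorname{Tr}(b\,|\,M_\lambda)\,\frac{\Delta(\rho+\lambda)}{\Delta(\rho)}.
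\tag{2.2}
$$

These invariants specialize the HOMFLY and Kauffman polynomials [13, 14]. For every knot $K$, at $a=q^{2l+1}$ and $z=q-q^{-1}$,

$$
\begin{aligned}
J_{SU(2l+1)}(K)&=\delta\,P_K(a,z),\\
J_{SO(2l+2)}(K)&=(\delta+1)\,Y_K(a,z),\\
J_{Sp(2l)}(K)&=(\delta-1)\,Y_K(a,-z).
\end{aligned}
\tag{2.3}
$$

Every torus knot is the closure $\{n,m\}$ of a braid $(\sigma_1\cdots\sigma_{n-1})^m$, with $n\ge1$ and $m\in\mathbb Z$ coprime to $n$. We fix such a knot and write $J_G$ for its invariant.

**Proposition 2.1.** *With the sum taken over the weights of $V$,*

$$
q^{2lnm}J_G=\sum_\mu q^{2m\,\mu\cdot\rho}\,\frac{\Delta(\rho+n\mu)}{\Delta(\rho)}.
\tag{2.4}
$$

**Proof.** By (b), the braid $s=\sigma_1\cdots\sigma_{n-1}$ acts on $M_\lambda$ as $q^{C(\lambda)/n-C(\Lambda)}u$, where $u^n=1$. The trace $c_\lambda$ of $u^m$ is a sum of roots of unity, so it does not depend on $h$. Since $e(s^m)=m(n-1)$, formula (2.2) becomes

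$$
J_G=q^{-nmC(\Lambda)}\sum_\lambda c_\lambda\,q^{\frac mnC(\lambda)}\,\frac{\Delta(\rho+\lambda)}{\Delta(\rho)}.
\tag{2.5}
$$

We may compute $c_\lambda$ at $h=0$. There $s^m$ permutes the factors of $V^{\otimes n}$ by an $n$-cycle, because $m$ is coprime to $n$. For $g\in G$, the product of an $n$-cycle with $g^{\otimes n}$ has trace $\operatorname{Tr}_V(g^n)$. In terms of characters, this says that $\sum_\lambda c_\lambda\operatorname{ch}_\lambda=\sum_\mu e^{n\mu}$.

Multiply this identity by the Weyl denominator. By Weyl's formula and the $W$-invariance of the set of weights $\mu$,

$$
\sum_\lambda c_\lambda\sum_{w\in W}\epsilon(w)\,e^{w(\rho+\lambda)}=\sum_\mu\sum_{w\in W}\epsilon(w)\,e^{w(\rho+n\mu)}.
$$

Now apply the linear map $e^p\mapsto q^{\frac mn(p^2-\rho^2)+2p\cdot\rho}$. Since $W$ preserves $p^2$, the result is

$$
\sum_\lambda c_\lambda\,q^{\frac mnC(\lambda)}\Delta(\rho+\lambda)=\sum_\mu q^{nm\mu^2+2m\,\mu\cdot\rho}\,\Delta(\rho+n\mu).
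$$

Substituting into (2.5) gives (2.4), because $C(\Lambda)=\mu^2+2l$ by (2.1). ∎

## 3. Torus knot invariants as traces

Let $E$ be the space of functions on $\{-l,\dots,l\}$ with values in the field $\mathbb C((h))$. For every integer $p$, define $f_p\in E$ by

$$
f_p(j)=q^{2pj}.
$$

The functions $f_{-l},\dots,f_l$ form a basis of $E$, by Vandermonde's determinant. The reflection $(\Pi f)(j)=f(-j)$ sends $f_p$ to $f_{-p}$ and splits $E$ into its even and odd parts, $E=E_+\oplus E_-$. With $f_p^\pm=f_p\pm f_{-p}$, a basis of $E_+$ is $f_l^+,\dots,f_0^+$, and a basis of $E_-$ is $f_l^-,\dots,f_1^-$.

Define an operator $U$ by its values on the basis of $E$, and let $T$ be its symmetrization:

$$
Uf_p=q^{2mp}f_{p+n}\quad(|p|\le l),\qquad T=U+\Pi U\Pi.
\tag{3.1}
$$

Then $T$ preserves $E_+$ and $E_-$, and

$$
Tf_p^\pm=q^{2mp}f^\pm_{p+n}+q^{-2mp}f^\pm_{p-n}\qquad(|p|\le l).
\tag{3.2}
$$

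**Theorem 3.1.** *The invariants of the torus knot $\{n,m\}$ are given by*

$$
\begin{aligned}
q^{2lnm}J_{SU(2l+1)}&=\operatorname{Tr}U,\\
q^{2lnm}J_{SO(2l+2)}&=\operatorname{Tr}(T\,|\,E_+),\\
q^{2lnm}J_{Sp(2l)}&=\operatorname{Tr}(T\,|\,E_-).
\end{aligned}
$$

**Proof.** For a vector $p$ with integer components, the alternating sum $\Delta(p)$ is a determinant:

$$
\Delta(p)=
\begin{cases}
\det\big(f_{p_i}(\rho_j)\big)&\text{for }SU(2l+1),\\[2pt]
\frac12\det\big(f^+_{p_i}(\rho_j)\big)&\text{for }SO(2l+2),\\[2pt]
\det\big(f^-_{p_i}(\rho_j)\big)&\text{for }Sp(2l).
\end{cases}
$$

Indeed, for $SU$ the Weyl group consists of the permutations, and for $Sp$ of the signed permutations. For $SO$ it consists of the signed permutations with an even number of sign changes. The determinant sums over all sign changes, and so counts each term twice, because $\rho_{l+1}=0$. For $SU$ we may take $\mu=e_i$ in (2.4), since $\rho$ and its permutations are orthogonal to $(1,\dots,1)$.

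By (1.3), the components $\rho_i$ are exactly the labels of our basis of $E$, $E_+$ or $E_-$, respectively. Moreover, a function in that space is determined by its values at the points $\rho_j$. By Cramer's rule, therefore,

$$
\frac{\Delta(\rho\pm ne_i)}{\Delta(\rho)}
$$

is the coefficient of the basis function labelled $\rho_i$ in the expansion of the function labelled $\rho_i\pm n$.

Comparing with (3.1), the term $\mu=e_i$ of (2.4) for $SU$ is the $i$-th diagonal entry of $U$. Comparing with (3.2), the two terms $\mu=\pm e_i$ for $SO$ or $Sp$ add up to the $i$-th diagonal entry of $T$ on $E_+$ or $E_-$. Summing over $i$ proves the theorem. ∎

## 4. The relation between the two polynomials

### 4.1. Proof of the relation

**Theorem 4.1** (Labastida–Pérez). *Formula (1.1) holds for every torus knot.*

**Proof.** Since $E=E_+\oplus E_-$ and $\Pi^2=1$,

$$
\operatorname{Tr}(T\,|\,E_+)+\operatorname{Tr}(T\,|\,E_-)=\operatorname{Tr}T=2\operatorname{Tr}U.
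$$

By Theorem 3.1, this says that

$$
J_{SO(2l+2)}+J_{Sp(2l)}=2J_{SU(2l+1)}.
$$

By (2.3), this is (1.2) at $z=q-q^{-1}$ and $a=q^{2l+1}$. The difference of the two sides of (1.2) is thus a Laurent polynomial in $a$ that vanishes at infinitely many points, one for each $l\ge3$. Hence it is zero. As $q-q^{-1}$ is transcendental over $\mathbb C$, (1.2) is an identity in $a$ and $z$. ∎

### 4.2. The closed formulas

The explicit polynomials were not needed above, but they can be read off from the same operator. Write

$$
[k]=q^k-q^{-k},\qquad [k]!=[1][2]\cdots[k],\qquad [k;1]=q^ka-q^{-k}a^{-1},
$$

with $[0]!=1$. For $\beta,\gamma\ge0$ with $\beta+\gamma=n-1$, put

$$
A_{\beta\gamma}=\frac{(-1)^\gamma\,a^mq^{m(\beta-\gamma)}}{[\beta]!\,[\gamma]!}\prod_{j=-\gamma}^{\beta}[j;1].
$$

**Theorem 4.2** (Jones, Yokota). *For $z=q-q^{-1}$, with sums over these pairs $(\beta,\gamma)$,*

$$
a^{nm}\,\delta\,P_{n,m}=\sum\frac{A_{\beta\gamma}}{[n]},
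$$

$$
a^{nm}(\delta+1)\,Y_{n,m}=\sum A_{\beta\gamma}\left(\frac1{[n]}+\frac1{[\beta-\gamma;1]}\right)+
\begin{cases}0,&n\text{ odd},\\1,&n\text{ even}.\end{cases}
$$

The second formula is Theorem 3.1 of [5], with $t=q^2$, $\lambda=a$ and $m$ replaced by $-m$.

**Proof.** All terms are Laurent polynomials in $a$, so it is enough to take $a=q^{2l+1}$ with $l\ge\max(n,3)$. Projecting onto $E_+$ gives

$$
\operatorname{Tr}(T\,|\,E_+)=\tfrac12\operatorname{Tr}(T+\Pi T)=\operatorname{Tr}U+\operatorname{Tr}\Pi U.
$$

By Theorem 3.1 and (2.3), the two left-hand sides are therefore $q^{nm}\operatorname{Tr}U$ and $q^{nm}(\operatorname{Tr}U+\operatorname{Tr}\Pi U)$.

Lagrange interpolation of $1,x,\dots,x^{2l}$ at the nodes $q^{2k}$, $|k|\le l$, evaluated at $x=q^{2r}$, gives

$$
f_r=\sum_{|p|\le l}L_p(r)f_p,\qquad L_p(r)=\prod_{|k|\le l,\ k\ne p}\frac{[r-k]}{[p-k]}.
$$

Hence

$$
\operatorname{Tr}U=\sum_p q^{2mp}L_p(p+n),\qquad \operatorname{Tr}\Pi U=\sum_p q^{2mp}L_{-p}(p+n).
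$$

If $p+n\le l$, then $f_{p+n}$ is itself a basis function. Such a $p$ contributes nothing to $\operatorname{Tr}U$. It contributes to $\operatorname{Tr}\Pi U$ only when $p=-n/2$, and the contribution is then $q^{-nm}$. This accounts for the extra term for even $n$.

The remaining indices are $p=l-\gamma$, with $p+n=l+1+\beta$. For these,

$$
L_{\pm p}(p+n)=\frac1{[p+n\mp p]}\cdot\frac{[2l+1+\beta]!}{[\beta]!}\cdot\frac{(-1)^\gamma}{[\gamma]!\,[2l-\gamma]!}.
$$

Since $2p+n=2l+1+\beta-\gamma$, the quantity $q^{nm+2mp}L_{\pm p}(p+n)$ equals $A_{\beta\gamma}/[n]$ for the upper sign and $A_{\beta\gamma}/[\beta-\gamma;1]$ for the lower sign. ∎

## 5. Conclusions and prospects

Relation (1.1) expresses the decomposition of a function into its even and odd parts. This accounts for the factor $2$ in (1.2), and for the appearance of $SO(N+1)$ and $Sp(N-1)$ next to $SU(N)$. The hypothesis on the knot enters only in Proposition 2.1, where we use that a power of the braid is central and that its permutation is an $n$-cycle.

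The proof uses quantum groups, so it is not the derivation from skein rules alone that was asked for in [5]. It would also be interesting to know whether the non-torus knots of [8] that satisfy (1.1) have a similar description by traces.

## Appendix. Conventions

**Knot polynomials.** Both polynomials equal $1$ on the unknot. The HOMFLY polynomial satisfies

$$
aP_{L_+}-a^{-1}P_{L_-}=zP_{L_0}.
$$

For a diagram of writhe $w$, the Dubrovnik polynomial is $Y=a^{-w}D$. Here $D$ is the regular isotopy invariant that is multiplied by $a$ under a positive curl and satisfies

$$
D_{L_+}-D_{L_-}=z\,(D_{L_0}-D_{L_\infty}).
$$

The $\sigma_i$ are positive crossings. With these choices the knot called $\{n,m\}$ in [5] is our $\{n,-m\}$. This does not affect (1.1), which is proved for both signs of $m$.

**Signs in (2.3).** The following data allow (2.3) to be compared with other conventions. Put $\eta=1$ for $SO(2l+2)$ and $\eta=-1$ for $Sp(2l)$. Then $q^{C(\Lambda)}=a$, and $V$ has quantum dimension $\delta+\eta$. By (a) and (b), $\sigma_1$ acts on the three summands of $V\otimes V$, of highest weights $2e_1$, $e_1+e_2$ and $0$, by $q$, $-q^{-1}$ and $\eta a^{-1}$. Thus $\eta\sigma_1$ has the eigenvalues of a Dubrovnik crossing with parameters $(a,\eta z)$, whose loop value is $1+\eta\delta=\eta(\delta+\eta)$.

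The symplectic specialization is often written as $Y(-q^{2l+1},z)$. This agrees with (2.3), because $Y(-a,-z)=Y(a,z)$.
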